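\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\ring{\R[x_1,\ldots,x_n]}

\begin{document}

\title[Lasserre's sum of squares approximation]
{An elementary proof of Lasserre's sum of squares approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lasserre proved that if $f$ is a nonnegative polynomial on $\R^n$ and
$\epsilon>0$, then $f+\epsilon\sum_{k=0}^r\sum_{j=1}^n x_j^{2k}/k!$ is a
sum of squares for large $r$. We give a short, self-contained proof that
constructs the squares: replace each $x_j$ by $t\sin(x_j/t)$, use the
fact that $1\pm\sin$ is a square, and truncate Taylor series. Neither
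duality nor the theory of moments is needed.
\end{abstract}

\maketitle

\section{Introduction}

A decomposition into a {\it sum of squares} (s.o.s.) certifies that a
polynomial is {\it nonnegative}, and it can be searched for by
semidefinite programming. Hilbert showed that such a certificate need not
exist, and Blekherman \cite{blekherman} showed that it rarely does when
the degree is fixed (at least four) and there are many variables. The
picture changes when the degree may grow. By a theorem of Berg,
Christensen and Ressel \cite{bcr}, a polynomial nonnegative on $[-1,1]^n$
is a limit of s.o.s.\ polynomials in the $l_1$-norm of coefficients. For
$f$ nonnegative on $\R^n$, Lasserre \cite{lasserre} found explicit
approximants: with
\begin{equation}
\label{theta}
\theta_r\,:=\,\sum_{k=0}^r\sum_{j=1}^n\frac{x_j^{2k}}{k!},
\end{equation}
and for any $\epsilon>0$, the polynomial $f+\epsilon\theta_r$ is s.o.s.\
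once $r$ is large.

Lasserre's proof uses semidefinite duality, a weak* limit of truncated
moment sequences, and Nussbaum's theorem \cite{nussbaum} that the
multivariate Carleman condition yields a representing measure. Lasserre
and Netzer \cite{ln} streamlined this argument. The shortest proof we
know is that of Klep, Magron and Sch\"otz \cite[\S3]{kms}, who need only
one Hahn--Banach separation and can even replace $k!$ by $(2k)!$. All
three proofs leave the main difficulty to Nussbaum's theorem, whose
standard proof uses quasi-analytic vectors and the spectral theorem for
commuting unbounded self-adjoint operators; see
\cite[Theorem 14.19]{schmudgen}.

There are also quantitative results, for the perturbations
$\sum_{k\leq r}(\sum_jx_j^2)^k/(k!)^\tau$. Estimates on the Mehler kernel
give degree bounds for $\tau<1$ in \cite[\S4]{kms}. G.~Zhao \cite{gzhao}
reports degree bounds up to $\tau=2$ and failure for $\tau>2$. We do not
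pursue degree bounds, and have not compared our argument with the proofs
in \cite{gzhao}.
\vspace{0.1cm}

{\bf Contribution.}
We prove Lasserre's theorem directly, with no tools beyond the binomial
theorem and Taylor series. The proof is built on the function
\begin{equation}
\label{Ft}
F_t(x)\,:=\,\frac1t+f\Bigl(t\sin\frac{x_1}{t},\ldots,
t\sin\frac{x_n}{t}\Bigr),
\end{equation}
which tends to $f$ as $t\to\infty$. Two observations suffice:

- $F_t$ is a {\bf finite sum of squares} of trigonometric polynomials.
Indeed, a polynomial positive on a cube is a positive combination of
products of the affine functions that define the cube, and the
substitution turns each of these functions into a square.

- The Taylor coefficients of degree $2k$ of a trigonometric polynomial
are $O(C^k/(2k)!)$, far smaller than $1/k!$. Hence $\epsilon\theta_r$
{\bf absorbs the error} made by truncating the series before squaring
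them.

What we believe to be new is the use of \eqref{Ft} to pass from $\R^n$ to
a cube. The other ingredients are known in some form, and we prove them
all. The representation on a cube (Lemma \ref{bernstein}) goes back to
Bernstein \cite{bernstein} and Hausdorff \cite{hausdorff}; see Handelman
\cite{handelman} for polytopes. Inequality \eqref{amgm} below is a crude
form of Hurwitz's s.o.s.\ version of the arithmetic--geometric mean
inequality \cite{hurwitz}, and it plays the role of the moment bounds in
the appendix of \cite{lasserre}. An $l_1$-norm with factorial weights is
used in \cite{lasserre2}. Truncating analytic squares and absorbing the
error monomial by monomial is a known device on compact sets; see
Y.~Zhao and Gan \cite[\S3]{zhaogan}.

\section{Notation and definitions}
\label{notation}

For $\alpha\in\N^n$ let $|\alpha|=\sum_j\alpha_j$,
$\alpha!=\prod_j\alpha_j!$ and $x^\alpha=\prod_jx_j^{\alpha_j}$. For
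$p,q\in\ring$ we write $p\preceq q$ if $q-p$ is s.o.s. This relation is
transitive, and it is preserved by addition and by multiplication by an
s.o.s.\ polynomial.

For a real power series $h=\sum_\alpha h_\alpha x^\alpha$ put
$\|h\|_1:=\sum_\alpha|h_\alpha|$ and
\begin{equation}
\label{norm}
\|h\|_w\,:=\,\sum_{\alpha\in\N^n}w_{|\alpha|}\,|h_\alpha|,
\qquad\text{where}\quad
w_m\,:=\,n^{\lceil m/2\rceil}\,\lceil m/2\rceil!\,.
\end{equation}
These sums may be infinite.

We also use Cauchy's majorant notation: $h\ll H$ means that
$|h_\alpha|\leq H_\alpha$ for all $\alpha$. If $g\ll G$ and $h\ll H$, then
$g+h\ll G+H$ and $gh\ll GH$. Our majorants are multiples of the powers of
$E:=\exp(x_1+\cdots+x_n)$, namely
\[
E^a\,=\,\sum_{\alpha\in\N^n}\frac{a^{|\alpha|}}{\alpha!}\,x^\alpha,
\qquad a\in\N.
\]
Note that $E^a\ll E^b$ when $a\leq b$.

\section{Preliminaries}

The weights $w_m$ have two properties. First, they are small enough for
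dominated convergence to apply.

\begin{prop}
\label{domconv}
Let $C>0$ and $a\in\N$. If a sequence of power series $g_i\ll CE^a$
converges coefficientwise to $g$, then $\|g_i-g\|_w\to0$.
\end{prop}

\begin{proof}
By the multinomial theorem, $\|E^a\|_w=\sum_{m\geq0}w_m(na)^m/m!$. The
term of index $m+2$ equals the term of index $m$ multiplied by
\begin{equation}
\label{ratio}
\frac{n^3a^2\,(\lceil m/2\rceil+1)}{(m+1)(m+2)},
\end{equation}
which tends to $0$. So $\|E^a\|_w<\infty$. As $g_i-g\ll 2CE^a$, the claim
follows by dominated convergence for series.
\end{proof}

Second, they are large enough for $\theta_r$ to absorb errors.

\begin{prop}
\label{absorb}
If $p\in\ring$ has degree at most $2r$ and $\|p\|_w\leq\epsilon$, then
$p+\epsilon\theta_r$ is s.o.s.
\end{prop}

This is proved in \S\ref{proofabsorb}.

\section{Sum of squares approximation}

Here is the main theorem of \cite{lasserre}, with $\theta_r$ as in
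\eqref{theta}.

\begin{theorem}[Lasserre]
\label{main}
Suppose that $f\in\ring$ satisfies $f\geq0$ on $\R^n$.

{\rm (i)} One can find $r_0\in\N$ and $\lambda_0\geq0$ such that
$f+\lambda\theta_r$ is s.o.s.\ whenever $r\geq r_0$ and
$\lambda\geq\lambda_0$.

{\rm (ii)} To each $\epsilon>0$ corresponds an $r_\epsilon\in\N$ for which
$f_\epsilon:=f+\epsilon\theta_{r_\epsilon}$ is s.o.s. Moreover
$\|f-f_\epsilon\|_1\leq n\mathrm{e}\,\epsilon$, which tends to $0$ with
$\epsilon$.
\end{theorem}

This is proved in \S\ref{proofmain}.

\begin{remark}
Let $0\leq\tau<2$. The same proof works if the factorials in
\eqref{theta} and \eqref{norm} are raised to the power $\tau$, because the
analogue of \eqref{ratio} still tends to $0$. As written, it does not give
the refinement of \cite{kms} with coefficients $1/(2k)!$, for which
$\|E^a\|_w$ would be infinite.
\end{remark}

Lasserre's representation of convex polynomials follows as in
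\cite{lasserre}.

\begin{corollary}
Let $g_1,\ldots,g_m\in\ring$ be concave, and all positive at some common
point. Let $f\in\ring$ be convex, and nonnegative on
$K:=\{x\in\R^n\mid g_1(x)\geq0,\ldots,g_m(x)\geq0\}$. Then there are
scalars $\lambda_1,\ldots,\lambda_m\geq0$ such that, for each
$\epsilon>0$, the polynomial $f+\epsilon\theta_r-\sum_j\lambda_jg_j$ is
s.o.s.\ for some $r$.
\end{corollary}

\begin{proof}
A strictly feasible convex program with finite value has Lagrange
multipliers \cite[Theorem 28.2]{rockafellar}. That is, there are
$\lambda_j\geq0$ with $f-\sum_j\lambda_jg_j\geq\inf_Kf\geq0$ on $\R^n$.
Apply Theorem \ref{main}(ii) to $f-\sum_j\lambda_jg_j$.
\end{proof}

\section{Proofs}

\subsection{Proof of Proposition \ref{absorb}}
\label{proofabsorb}

Let $S_k:=\sum_jx_j^{2k}$, so that $S_0=n$. The polynomial
\[
nS_{k+1}-S_1S_k\,=\,\sum_{i<j}(x_i^2-x_j^2)(x_i^{2k}-x_j^{2k})
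\]
is s.o.s., since each summand is $(x_i^2-x_j^2)^2$ times a sum of squares
of monomials. Thus $x_j^2S_k\preceq S_1S_k\preceq nS_{k+1}$ for all $j$
and $k$. Starting from $1\preceq S_0$, induction on $k$ gives the first
inequality in
\begin{equation}
\label{amgm}
x^{2\alpha}\,\preceq\,n^kS_k\,\preceq\,n^kk!\,\theta_r,
\qquad|\alpha|=k\leq r,
\end{equation}
and the second is clear from \eqref{theta}.

Given $\gamma\in\N^n$ with $|\gamma|\leq2r$, write $\gamma=\alpha+\beta$
with $|\alpha|,|\beta|\leq\lceil|\gamma|/2\rceil\leq r$. Expanding
$(x^\alpha\mp x^\beta)^2$ and using \eqref{amgm}, we get for both signs
\[
\pm x^\gamma\,\preceq\,\tfrac12\,(x^{2\alpha}+x^{2\beta})
\,\preceq\,w_{|\gamma|}\,\theta_r.
\]
Hence $-p_\gamma x^\gamma\preceq w_{|\gamma|}|p_\gamma|\,\theta_r$. Summing
over $\gamma$ gives $-p\preceq\|p\|_w\,\theta_r\preceq\epsilon\theta_r$.
\qed

\subsection{Proof of Theorem \ref{main}}
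\label{proofmain}

We begin with (ii). Fix $\epsilon>0$ and $d\in\N$ with $\deg f\leq d$. We
identify entire functions with their Taylor series at $0$.

\smallskip
{\it Step 1: substitute sines.} For $t=1,2,\ldots$, the series
\[
t\sin\frac{x_j}{t}\,=\,x_j-\frac{x_j^3}{3!\,t^2}
+\frac{x_j^5}{5!\,t^4}-\cdots
\]
is $\ll E$, and it tends to $x_j$ coefficientwise as $t\to\infty$. So the
function $F_t$ in \eqref{Ft} satisfies $F_t\ll(1+\|f\|_1)E^d$ and tends to
$f$ coefficientwise. By Proposition \ref{domconv} we can fix $t$ such that
\begin{equation}
\label{first}
\|f-F_t\|_w\,\leq\,\epsilon/2.
\end{equation}

{\it Step 2: write $F_t$ as a sum of squares.} The polynomial
\[
p(u)\,:=\,\frac1t+f\bigl(t(2u_1-1),\ldots,t(2u_n-1)\bigr)
\]
is positive on $[0,1]^n$, because $f\geq0$. By Lemma \ref{bernstein}, there
are $N\in\N$ and numbers $c_\kappa>0$, indexed by
$\kappa\in\{0,\ldots,N\}^n$, such that
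$p=\sum_\kappa c_\kappa\prod_ju_j^{\kappa_j}(1-u_j)^{N-\kappa_j}$. Put
\[
A_j\,:=\,\sin\Bigl(\frac\pi4+\frac{x_j}{2t}\Bigr),\qquad
B_j\,:=\,\cos\Bigl(\frac\pi4+\frac{x_j}{2t}\Bigr),
\]
and substitute $u_j=A_j^2$. Then $1-u_j=B_j^2$ and $2u_j-1=\sin(x_j/t)$, so
\[
F_t\,=\,\sum_\kappa c_\kappa\,G_\kappa^2,\qquad\text{where}\quad
G_\kappa\,:=\,\prod_{j=1}^nA_j^{\kappa_j}B_j^{N-\kappa_j}.
\]
The functions $A_j,B_j$ and all their derivatives are bounded by $1$ on the
real line. Hence $A_j,B_j\ll E$ and $G_\kappa\ll E^{nN}$.

\smallskip
{\it Step 3: truncate.} Let $G_{\kappa,r}$ consist of the terms of
$G_\kappa$ of degree at most $r$, and let
\[
\sigma_r\,:=\,\sum_\kappa c_\kappa\,G_{\kappa,r}^2.
\]
This is an s.o.s.\ polynomial of degree at most $2r$. It agrees with $F_t$
in all degrees up to $r$, and
$\sigma_r\ll(\sum_\kappa c_\kappa)E^{2nN}$, a majorant independent of $r$.
By Proposition \ref{domconv} there is an $r=r_\epsilon\geq d$ with
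$\|F_t-\sigma_r\|_w\leq\epsilon/2$. Together with \eqref{first}, this gives
$\|f-\sigma_r\|_w\leq\epsilon$. By Proposition \ref{absorb}, applied to the
polynomial $f-\sigma_r$,
\[
f+\epsilon\theta_r\,=\,\sigma_r+\bigl((f-\sigma_r)+\epsilon\theta_r\bigr)
\]
is s.o.s. Finally,
$\|\epsilon\theta_r\|_1=n\epsilon\sum_{k\leq r}1/k!\leq
n\mathrm{e}\,\epsilon$. This proves (ii).

\smallskip
For (i), take any $\lambda_0>0$, and let $r_0$ be given by (ii) with
$\epsilon=\lambda_0$. Then
$0\preceq f+\lambda_0\theta_{r_0}\preceq f+\lambda\theta_r$ for all
$r\geq r_0$ and $\lambda\geq\lambda_0$.
\qed

\section{Appendix}

It remains to prove the classical fact used in Step 2. The argument is the
standard one.

\begin{lemma}[Bernstein, Hausdorff]
\label{bernstein}
Let $p\in\R[u_1,\ldots,u_n]$ be positive on $[0,1]^n$. Then, for all large
$N$,
\[
p\,=\sum_{\kappa\in\{0,\ldots,N\}^n}c_\kappa
\prod_{j=1}^nu_j^{\kappa_j}(1-u_j)^{N-\kappa_j}
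\qquad\text{with all }c_\kappa>0.
\]
\end{lemma}

\begin{proof}
Fix $a\in\N$ and let $N\geq a$. In one variable $v$, the binomial expansion
of $v^a\,(v+(1-v))^{N-a}$ reads
\[
v^a\,=\,\sum_{k=0}^N\Bigl(\,\prod_{i=0}^{a-1}\frac{k-i}{N-i}\Bigr)
\binom Nk v^k(1-v)^{N-k}.
\]
Since $\bigl|\frac{k-i}{N-i}-\frac kN\bigr|\leq\frac{i}{N-i}$, the product
in parentheses is $(k/N)^a+O(1/N)$ as $N\to\infty$, uniformly in
$0\leq k\leq N$. Applying this to each variable in each monomial of $p$, we
obtain
\[
p\,=\,\sum_\kappa b_\kappa\prod_{j=1}^n\binom{N}{\kappa_j}
u_j^{\kappa_j}(1-u_j)^{N-\kappa_j},
\]
with real numbers $b_\kappa=p(\kappa/N)+O(1/N)$, uniformly in $\kappa$. As
$p$ has a positive minimum on $[0,1]^n$, all the $b_\kappa$ are positive
when $N$ is large.
\end{proof}

\end{document}
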